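\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{cmll}
\usepackage{proof}
\usepackage{float}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\floatstyle{boxed}
\restylefloat{figure}

\newcommand\LS{\ensuremath{{\mathcal L}^{\mathcal S}}}
\newcommand\scal{{\mathcal S}}
\newcommand\V{{\mathcal V}}
\newcommand\one{{\mathfrak 1}}
\newcommand\zero{{\mathfrak 0}}
\newcommand\plus{\mathbin{\pmb{+}}}
\newcommand\st[1]{{#1.\star}}
\newcommand\inl{\mathit{inl}}
\newcommand\inr{\mathit{inr}}
\newcommand\pair[2]{\langle #1,#2\rangle}
\newcommand\unit{\langle\rangle}
\newcommand\eone{\delta_{\one}}
\newcommand\ezero{\delta_{\zero}}
\newcommand\etens{\delta_{\otimes}}
\newcommand\ewith{\delta_{\with}}
\newcommand\eplus{\delta_{\oplus}}
\newcommand\lra{\longrightarrow}
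\newcommand\lras{\longrightarrow^*}
\newcommand\sem[1]{\llbracket #1\rrbracket}
\newcommand\m{{\mathbf m}}
\newcommand\n{{\mathbf n}}
\newcommand\p{{\mathbf p}}
\newcommand\vz{{\mathbf 0}}
\newcommand\irule[3]{\infer[\mbox{\footnotesize #3}]{#2}{#1}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\title{A short proof that the linear lambda-calculus is linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  The \LS-calculus of D\'iaz-Caro and Dowek equips the proofs of
  intuitionistic multiplicative additive linear logic with a sum and a
  product by scalars, and their linearity theorem says that proofs commute
  with these two operations. We give a self-contained proof of this theorem,
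  based on a realisability relation between terms and vectors. It consists
  of three short lemmas and one induction on derivations, and it does not
  use subject reduction, confluence, termination, or the soundness of a
  model.
\end{abstract}

\section{Introduction}

\subsection{The linearity theorem}

A proof of linear logic \cite{Girard87} neither copies nor discards its
hypotheses. A linear map preserves sums and scalar multiples. D\'iaz-Caro
and Dowek \cite{DD} have shown that, in a suitable proof language, the first
property implies the second. Their \LS-calculus has a sum $t \plus u$, a
product $a \bullet t$, and a proof $\st{a}$ of $\one$ for each scalar $a$, so
that vectors can be written as proofs of the propositions built from $\one$
and $\with$. If $B$ is such a proposition, $A$ is any proposition,
$x:A \vdash t:B$, and $u_1$ and $u_2$ are closed proofs of $A$, then
\[
  t\{u_1 \plus u_2\} \equiv t\{u_1\} \plus t\{u_2\}
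  \qquad\textrm{and}\qquad
  t\{a \bullet u_1\} \equiv a \bullet t\{u_1\}
\]
where $t\{u\}$ is $t$ with $u$ substituted for $x$, and $\equiv$ is
convertibility. For an arbitrary $B$, these equations hold up to
observational equivalence.

The original proof analyses the irreducible form of $t$. It thus rests on
subject reduction, on termination, which is proved by reducibility for an
enlarged reduction relation, and on a description of the closed irreducible
proofs. It then needs the vector space laws up to conversion, a measure on
proofs with three lemmas about it, two decomposition lemmas for elimination
contexts, and a final induction with two nested case analyses. In this paper,
we prove the same theorem directly from the rules of the calculus.

\subsection{Realising vectors}

We never reduce $t$ itself. Instead, we define what it means for a term to
\emph{realise} a vector. An introduction realises the vector built from those
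of its components, a sum of realisers realises the sum, a multiple of a
realiser realises the multiple, and a term that reduces to a realiser is a
realiser. One induction shows that $t$ transforms realisers according to a
linear map $\Phi$. If $u_1$ and $u_2$ realise $\m_1$ and $\m_2$, then the two
sides of the first equation realise
\[
  \Phi(\m_1 + \m_2) \qquad\textrm{and}\qquad \Phi(\m_1) + \Phi(\m_2)
\]
which are the same vector. At a proposition built from $\one$ and $\with$,
every realiser of a vector reduces to the tuple of its coordinates, and the
equation follows.

The proof is short because the closure under sum, product, and expansion is
part of the definition, at every proposition. Only the eliminations then
require an argument, and a single lemma brings each of them down to one cut.
We never need to know that a reduct of a realiser is a realiser, that a
realiser is well-typed, or that a term realises at most one vector.

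\subsection{Related work}

The theorem proved here is \cite[Theorem 4.10]{DD}, with its Corollaries 4.11
to 4.13. A first version appeared in \cite{DD22}. It has been extended to
second order \cite{DDIM} and to the exponential \cite{DIM}, in both cases
after proving subject reduction, strong normalisation, and the introduction
property again. Linearity results for variants of the calculus are given in
\cite{DD25,DDZ}.

The closest work to ours is the semantics of D\'iaz-Caro and Malherbe, in
semi-modules \cite{DM23} and in monoidal closed categories with biproducts
\cite{DM22}; see also \cite{DIM}. The multilinear maps we use are the usual
interpretation of proofs in such a model, written with matrices. These models
give a second route to the theorem: the two sides have the same denotation,
so one can normalise them and compare the results. That route needs the
soundness of the model for each reduction rule, with its substitution lemma.
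It also needs subject reduction, normalisation, and the introduction property,
to know that both sides reach tuples of scalars. Theorem~\ref{adequacy} below
replaces all of these.

The method is classical. It is Tait's computability \cite{Tait}, in the form
used since Plotkin \cite{Plotkin} to relate denotation and evaluation.
Logical relations between vectors and terms are used to prove adequacy by
Danos and Ehrhard \cite{DE} for probabilistic PCF, and by Laird, Manzonetto,
McCusker, and Pagani \cite{LMMP} for PCF with sums and scalars. Realisability
is applied to an algebraic $\lambda$-calculus in \cite{DGMV}. Our
contribution is a relation fitted to the reduction rules of the
\LS-calculus, and the observation that it suffices for the whole theorem. No
result of the papers cited is used in the proof.

\subsection{Outline of the paper}

Section~\ref{seccalculus} recalls the calculus. Section~\ref{secreal} defines
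realisability and shows that every proof realises a multilinear map.
Section~\ref{seclin} deduces the linearity theorem and its corollaries.

\section{The \texorpdfstring{\LS}{LS}-calculus}
\label{seccalculus}

The definitions in this section are those of \cite{DD}. We fix a commutative
semi-ring $\scal$ of scalars, for example a field. The propositions are
\[
  A = \one \mid A \multimap A \mid A \otimes A \mid \top \mid \zero
  \mid A \with A \mid A \oplus A
\]
and $\V$ is the set of those built from $\one$ and $\with$ only.

\begin{figure}[t]
  \[
    \irule{}{x:A \vdash x:A}{ax}
    \qquad
    \irule{\Gamma \vdash t:A & \Gamma \vdash u:A}{\Gamma \vdash t \plus u:A}{sum}
    \qquad
    \irule{\Gamma \vdash t:A}{\Gamma \vdash a \bullet t:A}{prod$(a)$}
  \]
  \[
    \irule{}{\vdash \st{a}:\one}{$\one$-i$(a)$}
    \qquad
    \irule{\Gamma \vdash t:\one & \Delta \vdash u:C}
          {\Gamma,\Delta \vdash \eone(t,u):C}{$\one$-e}
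  \]
  \[
    \irule{\Gamma,x:A \vdash t:B}{\Gamma \vdash \lambda x.t:A \multimap B}{$\multimap$-i}
    \qquad
    \irule{\Gamma \vdash t:A \multimap B & \Delta \vdash u:A}
          {\Gamma,\Delta \vdash t~u:B}{$\multimap$-e}
  \]
  \[
    \irule{\Gamma \vdash t:A & \Delta \vdash u:B}
          {\Gamma,\Delta \vdash t \otimes u:A \otimes B}{$\otimes$-i}
    \qquad
    \irule{\Gamma \vdash t:A \otimes B & \Delta,x:A,y:B \vdash u:C}
          {\Gamma,\Delta \vdash \etens(t,xy.u):C}{$\otimes$-e}
  \]
  \[
    \irule{}{\Gamma \vdash \unit:\top}{$\top$-i}
    \qquad
    \irule{\Gamma \vdash t:\zero}{\Gamma,\Delta \vdash \ezero(t):C}{$\zero$-e}
  \]
  \[
    \irule{\Gamma \vdash t:A & \Gamma \vdash u:B}
          {\Gamma \vdash \pair{t}{u}:A \with B}{$\with$-i}
    \qquad
    \irule{\Gamma \vdash t:A_1 \with A_2 & \Delta,x:A_i \vdash u:C}
          {\Gamma,\Delta \vdash \ewith^i(t,x.u):C}{$\with$-e$i$}
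  \]
  \[
    \irule{\Gamma \vdash t:A}{\Gamma \vdash \inl(t):A \oplus B}{$\oplus$-i1}
    \qquad
    \irule{\Gamma \vdash t:B}{\Gamma \vdash \inr(t):A \oplus B}{$\oplus$-i2}
  \]
  \[
    \irule{\Gamma \vdash t:A \oplus B & \Delta,x:A \vdash u:C & \Delta,y:B \vdash v:C}
          {\Gamma,\Delta \vdash \eplus(t,x.u,y.v):C}{$\oplus$-e}
  \]
  \caption{Deduction rules, with $i \in \{1,2\}$.\label{figtyping}}
\end{figure}

\begin{figure}[t]
  \[
    \begin{array}{r@{\ }l@{\qquad}r@{\ }l}
      \eone(\st{a},t) & \lra a \bullet t &
      \ewith^i(\pair{t_1}{t_2},x.u) & \lra (t_i/x)u\\
      (\lambda x.t)~u & \lra (u/x)t &
      \eplus(\inl(t),x.u,y.v) & \lra (t/x)u\\
      \etens(r \otimes s,xy.u) & \lra (r/x,s/y)u &
      \eplus(\inr(t),x.u,y.v) & \lra (t/y)v\\[2ex]
      \st{a} \plus \st{b} & \lra \st{(a+b)} &
      a \bullet \st{b} & \lra \st{(ab)}\\
      (\lambda x.t) \plus (\lambda x.u) & \lra \lambda x.(t \plus u) &
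      a \bullet \lambda x.t & \lra \lambda x.(a \bullet t)\\
      \unit \plus \unit & \lra \unit &
      a \bullet \unit & \lra \unit\\
      \pair{t}{u} \plus \pair{r}{s} & \lra \pair{t \plus r}{u \plus s} &
      a \bullet \pair{t}{u} & \lra \pair{a \bullet t}{a \bullet u}\\[2ex]
      K[t \plus r] & \lra K[t] \plus K[r] &
      K[a \bullet t] & \lra a \bullet K[t]
    \end{array}
  \]
  \caption{Reduction rules. In the last line, $K[t]$ stands for either
    $\etens(t,xy.u)$ or $\eplus(t,x.u,y.v)$.\label{figred}}
\end{figure}

A \emph{term} is any expression, well-typed or not, built from variables with
the constructors that appear in Figure~\ref{figtyping}. Terms are identified
up to the names of their bound variables. A context is a finite set of
declarations of distinct variables, and $\Gamma,\Delta$ is a disjoint union.
A \emph{closed proof} of $A$ is a term $u$ such that $\vdash u:A$. We write
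$(u/x)t$ for capture-avoiding substitution, and abbreviate it to $t\{u\}$ when
$x$ is the only variable of the context of $t$.

The rules of Figure~\ref{figred} may be applied to any subterm. They generate
the reduction $\lra$, the preorder $\lras$, and the equivalence $\equiv$. The
first group reduces cuts. The second moves sums and products inside the
introductions of $\one$, $\multimap$, $\top$, and $\with$. The third moves them
out of the eliminations of $\otimes$ and $\oplus$.

\section{Vectors and realisability}
\label{secreal}

\subsection{Vectors}

We first give a dimension to every proposition.

\begin{definition}[Vectors of a proposition]
  We let $\sem{A} = \scal^{d(A)}$, where $d(\one) = 1$,
  $d(\top) = d(\zero) = 0$, and
  \[
    d(A \with B) = d(A \oplus B) = d(A) + d(B)
    \qquad\quad
    d(A \multimap B) = d(A \otimes B) = d(A)\,d(B)
  \]
\end{definition}

We read an element of $\sem{A \with B}$ or of $\sem{A \oplus B}$ as a pair
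$(\m,\n)$ in $\sem{A} \times \sem{B}$, and an element of $\sem{A \multimap B}$
as the matrix of a linear map from $\sem{A}$ to $\sem{B}$. We read an element
of $\sem{A \otimes B}$ as an array $\p = (p_{ij})$, and write $\m \otimes \n$
for the array $(m_i n_j)$. If $G$ is a bilinear map on
$\sem{A} \times \sem{B}$, we let
\[
  \widehat{G}(\p) = \textstyle\sum_{i,j} p_{ij}\,G({\mathbf e}_i,{\mathbf e}'_j)
\]
where $({\mathbf e}_i)$ and $({\mathbf e}'_j)$ are the canonical bases. This
expression is linear in $\p$ and in $G$, and
$\widehat{G}(\m \otimes \n) = G(\m,\n)$.

\begin{definition}[Tuple of a vector]
  For $B \in \V$ and $\m \in \sem{B}$, the closed irreducible proof
  $\overline{\m}$ of $B$ is defined by $\overline{a} = \st{a}$ if $B = \one$,
  and by $\overline{(\m_1,\m_2)} = \pair{\overline{\m_1}}{\overline{\m_2}}$ if
  $B = B_1 \with B_2$.
\end{definition}

\subsection{Realisability}

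\begin{definition}[Realisability]
  \label{defreal}
  By induction on $A$, we define two relations $\rhd_A$ and $\Vdash_A$ between
  terms and elements of $\sem{A}$. The first holds in the following cases
  only; in particular, $\rhd_{\zero}$ is empty.
  \[
    \begin{array}{r@{\ }l@{\ }l@{\qquad}l}
      \st{a} & \rhd_{\one} & a\\
      \lambda x.t & \rhd_{B \multimap C} & M &
      \textrm{if } (u/x)t \Vdash_C M\m \textrm{ for all $u$ and $\m$ such that } u \Vdash_B \m\\
      t \otimes u & \rhd_{B \otimes C} & \m \otimes \n &
      \textrm{if } t \Vdash_B \m \textrm{ and } u \Vdash_C \n\\
      \unit & \rhd_{\top} & \vz\\
      \pair{t}{u} & \rhd_{B \with C} & (\m,\n) &
      \textrm{if } t \Vdash_B \m \textrm{ and } u \Vdash_C \n\\
      \inl(t) & \rhd_{B \oplus C} & (\m,\vz) & \textrm{if } t \Vdash_B \m\\
      \inr(u) & \rhd_{B \oplus C} & (\vz,\n) & \textrm{if } u \Vdash_C \n
    \end{array}
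  \]
  The second is the smallest relation that contains $\rhd_A$ and is closed
  under the rules
  \[
    \irule{t \Vdash_A \m & u \Vdash_A \n}{t \plus u \Vdash_A \m + \n}{\rm (S)}
    \qquad
    \irule{t \Vdash_A \m}{a \bullet t \Vdash_A a\m}{\rm (P)}
    \qquad
    \irule{t \lras u & u \Vdash_A \m}{t \Vdash_A \m}{\rm (E)}
  \]
  When $t \Vdash_A \m$, we say that $t$ \emph{realises} $\m$.
\end{definition}

The clauses for $\rhd_A$ mention $\Vdash$ only at smaller propositions, so the
definition is well-founded. We omit the index when it is clear. The first
lemma accounts for the second group of reduction rules.

\begin{lemma}[Introductions]
  \label{intro}
  If $A$ is not of the form $B \otimes C$ or $B \oplus C$, and $t \Vdash_A \m$,
  then there is a term $w$ such that $t \lras w$ and $w \rhd_A \m$.
\end{lemma}

\begin{proof}
  The relation ``$t \lras w \rhd_A \m$ for some $w$'' contains $\rhd_A$ and is
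  closed under (E). To see that it is closed under (S) and (P), it suffices
  to check that, if $w \rhd_A \m$ and $w' \rhd_A \n$, then $w \plus w'$ and
  $a \bullet w$ reduce to terms related by $\rhd_A$ to $\m + \n$ and to $a\m$.
  \begin{itemize}
    \item If $A$ is $\one$ or $\top$, this is what the reduction rules say. If
      $A$ is $\zero$, there is no such $w$.

    \item If $A = B \with C$, let $w = \pair{t}{u}$ and $w' = \pair{r}{s}$. The
      reducts are $\pair{t \plus r}{u \plus s}$ and
      $\pair{a \bullet t}{a \bullet u}$, and we apply (S) and (P) to each
      component.

    \item If $A = B \multimap C$, let $w = \lambda x.t \rhd M$ and
      $w' = \lambda x.u \rhd N$. The reducts are $\lambda x.(t \plus u)$ and
      $\lambda x.(a \bullet t)$. For every $r \Vdash_B \p$, the rules (S) and
      (P) give $(r/x)t \plus (r/x)u \Vdash_C (M+N)\p$ and
      $a \bullet (r/x)t \Vdash_C (aM)\p$.
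      \qedhere
  \end{itemize}
\end{proof}

\begin{lemma}[Tuples]
  \label{tuples}
  If $B \in \V$ and $t \Vdash_B \m$, then $t \lras \overline{\m}$.
\end{lemma}

\begin{proof}
  By induction on $B$. If $B = \one$, this is Lemma~\ref{intro}. If
  $B = B_1 \with B_2$ and $\m = (\m_1,\m_2)$, the same lemma gives
  $t \lras \pair{t_1}{t_2}$ with $t_i \Vdash_{B_i} \m_i$, and
  $t_i \lras \overline{\m_i}$ by induction hypothesis.
\end{proof}

The last lemma accounts for the third group of reduction rules. An
\emph{eliminator} of $A$ is an expression $K$ of one of the forms
\[
  \eone(\_,u) \qquad \_~u \qquad \etens(\_,xy.u) \qquad \ezero(\_) \qquad
  \ewith^i(\_,x.u) \qquad \eplus(\_,x.u,y.v)
\]
according to whether the main connective of $A$ is $\one$, $\multimap$,
$\otimes$, $\zero$, $\with$, or $\oplus$. Here $u$ and $v$ are arbitrary terms.
We write $K[t]$ for the result of putting $t$ in the hole.

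\begin{lemma}[Eliminations]
  \label{elim}
  Let $K$ be an eliminator of $A$ and $\varphi$ a linear map from $\sem{A}$ to
  $\sem{C}$. If $K[w] \Vdash_C \varphi(\m)$ whenever $w \rhd_A \m$, then
  $K[t] \Vdash_C \varphi(\m)$ whenever $t \Vdash_A \m$.
\end{lemma}

\begin{proof}
  If the main connective of $A$ is neither $\otimes$ nor $\oplus$,
  Lemma~\ref{intro} gives $K[t] \lras K[w]$ with $w \rhd_A \m$, and we conclude
  by (E).

  Otherwise, consider the relation ``$K[t] \Vdash_C \varphi(\m)$'' between $t$
  and $\m$. It contains $\rhd_A$ and is closed under (E). If it holds for
  $t,\m$ and for $r,\n$, then
  \[
    K[t \plus r] \lra K[t] \plus K[r] \Vdash_C \varphi(\m + \n)
    \qquad\textrm{and}\qquad
    K[a \bullet t] \lra a \bullet K[t] \Vdash_C \varphi(a\m)
  \]
  by (S), (P), and the linearity of $\varphi$. So, using (E), it is closed
  under (S) and (P) too. Hence it contains $\Vdash_A$.
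\end{proof}

\subsection{Adequacy}

A \emph{valuation} $\rho$ of a context $\Gamma$ assigns a vector
$\rho(x) \in \sem{B}$ to each declaration $x:B$ of $\Gamma$. A function of
valuations is \emph{multilinear} if it is linear in each $\rho(x)$, the others
being fixed. When $\Gamma$ is empty, such a function is just a vector. For a
substitution $\sigma$, we write $\sigma \Vdash_\Gamma \rho$ when
$\sigma x \Vdash_B \rho(x)$ for every $x:B$ in $\Gamma$.

\begin{theorem}[Adequacy]
  \label{adequacy}
  If $\Gamma \vdash t:A$, then there is a multilinear function $\Phi$ from the
  valuations of $\Gamma$ to $\sem{A}$ such that $\sigma t \Vdash_A \Phi(\rho)$
  whenever $\sigma \Vdash_\Gamma \rho$.
\end{theorem}

\begin{proof}
  By induction on the derivation. We name the subterms as in
  Figure~\ref{figtyping}. The induction hypothesis provides a multilinear
  function for each premise of the last rule. Given $\rho$, let $F$, $G$, and
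  $H$ be their values at the restrictions of $\rho$, for the first, second, and
  third premise. If a premise discharges one or two variables, we leave these
  as arguments, so that its value is a linear or a bilinear map. We define
  $\Phi(\rho)$ by the left table, or, for an elimination, as $\varphi(F)$, where
  $\varphi$ is the linear map in the right table.
  \[
    \begin{array}[t]{l|l}
      \textrm{term} & \Phi(\rho)\\ \hline
      x & \rho(x)\\
      t \plus u & F + G\\
      a \bullet t & aF\\
      \st{a} & a\\
      \lambda x.t & \textrm{the matrix of } F\\
      t \otimes u & F \otimes G\\
      \unit & \vz\\
      \pair{t}{u} & (F,G)\\
      \inl(t) & (F,\vz)\\
      \inr(t) & (\vz,F)
    \end{array}
    \qquad\qquad
    \begin{array}[t]{l|l}
      \textrm{term} & \varphi\\ \hline
      \eone(t,u) & a \mapsto aG\\
      t~u & M \mapsto MG\\
      \etens(t,xy.u) & \p \mapsto \widehat{G}(\p)\\
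      \ezero(t) & \vz \mapsto \vz\\
      \ewith^i(t,x.u) & (\m_1,\m_2) \mapsto G(\m_i)\\
      \eplus(t,x.u,y.v) & (\m,\n) \mapsto G(\m) + H(\n)
    \end{array}
  \]

  We first check that $\Phi$ is linear in each variable $z$ of the context.
  \begin{itemize}
    \item For ax, $\Phi$ is the identity. For $\one$-i, there is no variable.
      For $\top$-i and $\zero$-e, $\Phi$ is zero.

    \item For sum, prod, $\multimap$-i, $\with$-i, $\oplus$-i1, and
      $\oplus$-i2, the variable $z$ is declared in every premise, and
      $\Phi(\rho)$ is a linear function of $F$, or of the pair $(F,G)$.

    \item In the other rules, $z$ is declared either in the first premise
      only, or in all the premises but the first. And $\Phi(\rho)$ is linear
      in $F$ for fixed $(G,H)$, and linear in $(G,H)$ for fixed $F$, where $H$
      is present only for $\oplus$-e.
  \end{itemize}

  Now let $\sigma \Vdash_\Gamma \rho$. Choose the bound variables fresh for
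  $\sigma$, and write $t'$, $u'$, and $v'$ for $\sigma t$, $\sigma u$, and
  $\sigma v$. If a premise discharges nothing, its induction hypothesis reads
  $t' \Vdash F$ or $u' \Vdash G$. If it discharges variables, we apply its
  induction hypothesis to $\sigma$ and $\rho$ extended to these variables. For
  instance, for the second premise of $\oplus$-e, we get
  $(r/x)u' \Vdash G(\m)$ whenever $r \Vdash \m$.

  The cases of the left table are then the assumption on $\sigma$, the rules
  (S) and (P), and the seven clauses defining $\rhd$.

  In the cases of the right table, the substituted term is $K[t']$, where $K$ is
  an eliminator and $t' \Vdash F$. By Lemma~\ref{elim}, it suffices to show
  that $K[w]$ realises $\varphi(\p)$ whenever $w \rhd \p$. For $\ezero$, there
  is no such $w$. In the other cases, $K[w]$ is a cut and, by (E), we may
  reduce it:
  \[
    \begin{array}{r@{\ }l@{\ }l@{\qquad}l}
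      \eone(\st{a},u') & \lra a \bullet u' & \Vdash aG\\
      (\lambda x.r)~u' & \lra (u'/x)r & \Vdash MG
      & \textrm{for } \lambda x.r \rhd M\\
      \etens(r \otimes s,xy.u') & \lra (r/x,s/y)u'
      & \Vdash G(\m,\n) = \widehat{G}(\m \otimes \n)
      & \textrm{for } r \Vdash \m,\ s \Vdash \n\\
      \ewith^i(\pair{r_1}{r_2},x.u') & \lra (r_i/x)u' & \Vdash G(\m_i)
      & \textrm{for } r_1 \Vdash \m_1,\ r_2 \Vdash \m_2\\
      \eplus(\inl(r),x.u',y.v') & \lra (r/x)u' & \Vdash G(\m) = G(\m) + H(\vz)
      & \textrm{for } r \Vdash \m\\
      \eplus(\inr(s),x.u',y.v') & \lra (s/y)v' & \Vdash H(\n) = G(\vz) + H(\n)
      & \textrm{for } s \Vdash \n
    \end{array}
  \]
  The first line uses $u' \Vdash G$ and (P). The second uses $u' \Vdash G$ and
  the definition of $\rhd$. The other four are induction hypotheses.
\end{proof}

\section{Linearity}
\label{seclin}

\subsection{The theorem}

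We can now prove the theorem, in the form of a common reduct.

\begin{theorem}[Linearity]
  \label{linearity}
  Let $A$ be any proposition, $B \in \V$, and $x:A \vdash t:B$. For all closed
  proofs $u_1$ and $u_2$ of $A$ and every scalar $a$,
  \[
    t\{u_1 \plus u_2\} \equiv t\{u_1\} \plus t\{u_2\}
    \qquad\textrm{and}\qquad
    t\{a \bullet u_1\} \equiv a \bullet t\{u_1\}
  \]
  More precisely, the two sides of each equation reduce to the same tuple.
\end{theorem}

\begin{proof}
  Theorem~\ref{adequacy}, applied to $u_1$, $u_2$, and $t$, gives vectors $\m_1$
  and $\m_2$ with $u_i \Vdash_A \m_i$, and a linear map $\Phi$ such that
  $t\{u\} \Vdash_B \Phi(\m)$ whenever $u \Vdash_A \m$. With (S) and (P), we get
  \begin{equation}
    \label{same}
    \begin{array}{r@{\ }l@{\qquad\quad}r@{\ }l}
      t\{u_1 \plus u_2\} & \Vdash_B \Phi(\m_1 + \m_2) &
      t\{u_1\} \plus t\{u_2\} & \Vdash_B \Phi(\m_1) + \Phi(\m_2)\\[.5ex]
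      t\{a \bullet u_1\} & \Vdash_B \Phi(a\m_1) &
      a \bullet t\{u_1\} & \Vdash_B a\,\Phi(\m_1)
    \end{array}
  \end{equation}
  As $\Phi$ is linear, the two terms on each line realise the same vector. By
  Lemma~\ref{tuples}, both reduce to the tuple of this vector.
\end{proof}

\begin{remark}
  In \cite{DD}, the theorem is stated over a field, and is noted to hold over
  semi-rings. Commutativity, which is assumed explicitly in \cite{DIM}, is
  needed: for $t = b \bullet x$ and $u_1 = \st{1}$, the two sides of the second
  equation reduce to the irreducible proofs $\st{(ba)}$ and $\st{(ab)}$.
\end{remark}

\subsection{Observational equivalence}

Outside $\V$, a vector may have several irreducible realisers. To take an
example from \cite{DD}, the proofs $\inl(\st{2})$ and
$\inl(\st{1}) \plus \inl(\st{1})$ of $\one \oplus \one$ both realise $(2,0)$.
The general statement therefore uses a coarser equivalence.

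\begin{definition}[Observational equivalence {\cite[Definition 4.1]{DD}}]
  At a proposition $B$, we write $t_1 \sim t_2$ when $c\{t_1\} \equiv c\{t_2\}$
  for every $C \in \V$ and every $c$ such that $y:B \vdash c:C$.
\end{definition}

\begin{corollary}
  \label{obs}
  Let $A$ and $B$ be any propositions and $x:A \vdash t:B$. For all closed
  proofs $u_1$ and $u_2$ of $A$ and every scalar $a$,
  \[
    t\{u_1 \plus u_2\} \sim t\{u_1\} \plus t\{u_2\}
    \qquad\textrm{and}\qquad
    t\{a \bullet u_1\} \sim a \bullet t\{u_1\}
  \]
\end{corollary}

\begin{proof}
  The proof of \eqref{same} does not use $B \in \V$. So the two sides $t_1$ and
  $t_2$ of either equation realise a common vector $\p$. Let $C \in \V$ and
  $y:B \vdash c:C$, and let $\Psi$ be the map given by Theorem~\ref{adequacy}
  for $c$. Then $c\{t_1\}$ and $c\{t_2\}$ realise $\Psi(\p)$ and, by
  Lemma~\ref{tuples}, both reduce to $\overline{\Psi(\p)}$.
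\end{proof}

\begin{corollary}
  \label{functions}
  Let $t$ be a closed proof of $A \multimap B$. For all closed proofs $u_1$ and
  $u_2$ of $A$ and every scalar $a$,
  \[
    t~(u_1 \plus u_2) \sim (t~u_1) \plus (t~u_2)
    \qquad\textrm{and}\qquad
    t~(a \bullet u_1) \sim a \bullet (t~u_1)
  \]
  If $B \in \V$, both equations hold with $\equiv$ in place of $\sim$.
\end{corollary}

\begin{proof}
  Apply Corollary~\ref{obs} and Theorem~\ref{linearity} to $x:A \vdash t~x:B$.
\end{proof}

Finally, the function on tuples computed by a proof is a linear map.

\begin{corollary}
  \label{matrix}
  Let $A,B \in \V$ and let $t$ be a closed proof of $A \multimap B$. There is a
  linear map $\Phi$ from $\scal^{d(A)}$ to $\scal^{d(B)}$ such that
  $t~\overline{\m} \lras \overline{\Phi(\m)}$ for every $\m$.
\end{corollary}

\begin{proof}
  Let $\Phi$ be given by Theorem~\ref{adequacy} for $x:A \vdash t~x:B$. By
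  induction on $A$, we have $\overline{\m} \rhd_A \m$. Hence
  $t~\overline{\m} \Vdash_B \Phi(\m)$, and Lemma~\ref{tuples} applies.
\end{proof}

\section{Conclusion}

The linearity of the \LS-calculus follows from one realisability argument, in
which each part of the definition of the calculus has a single role. The
commutations with introductions give Lemma~\ref{intro}, the commutations with
eliminations give Lemma~\ref{elim}, and the cut reductions give the elimination
cases of Theorem~\ref{adequacy}. The absence of weakening and contraction
makes the maps of that theorem multilinear.

Subject reduction, confluence, and strong termination keep their own interest,
and we have not reproved them. The linearity theorem does not need them: the
argument itself produces a reduction from each side of the equations to their
common value.

\end{document}
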